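\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\newtheorem{claim}[tw]{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\subs}{\subseteq}
\newcommand{\sub}{\sqsubseteq}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\fra}{Fra\"iss\'e}
\newcommand{\separator}{\begin{center}$*\quad*\quad*$\end{center}}

\title{Universal Valdivia compacta and Plichko spaces\\ of arbitrary size, and their retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

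\begin{document}
\maketitle

\begin{abstract}
For every uncountable cardinal $\kappa$ we construct, in ZFC, a Valdivia compact of weight at most $2^{<\kappa}$ which has all Valdivia compacta of weight $\le\kappa$ as retracts, and a similar complementably universal $1$-Plichko Banach space. For regular $\kappa$ these spaces are homogeneous and of the least possible size, and they are unique if $2^{<\kappa}=\kappa$. We also show that a retract of a Valdivia compact need not be Valdivia, and that a $1$-complemented subspace of a $1$-Plichko space need not have a projectional skeleton.
\end{abstract}

\tableofcontents

\section{Introduction}

A space which contains every member of a class is usually easier to find than one which can also be projected onto each of them. For example, $C[0,1]$ contains all separable Banach spaces, while by a theorem of Johnson \& Szankowski~\cite{JS} no separable space contains complemented copies of all of them. Positive results, starting from Pe\l czy\'nski's universal bases~\cite{P}, concern classes whose members are built from small pieces by means of projections.

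The general method for constructing universal homogeneous objects comes from \fra~\cite{F}, J\'onsson~\cite{J} and Morley \& Vaught~\cite{MV}. It was put in the language of categories by Droste \& G\"obel~\cite{DG} and by Kubi\'s~\cite{Ku}, who applied it to embedding-projection pairs of compact spaces and of Banach spaces. Assuming the Continuum Hypothesis, Kubi\'s found a Valdivia compact of weight $\aleph_1$ having every Valdivia compact of weight $\le\aleph_1$ as a retract \cite[Theorem~7.1]{Ku}. Under the same assumption he found a Banach space of density $\aleph_1$ with a projectional resolution of the identity, in which all such spaces are $1$-complemented \cite[Theorem~7.8]{Ku}. In density $\aleph_1$ these are exactly the $1$-Plichko spaces. Both objects are homogeneous and unique. For larger cardinals we know of results only for narrower classes. Bell \& Marciszewski~\cite{BM} treated scattered Eberlein compacta of height $3$. Recently Borodulin-Nadzieja, Marsy \& Ryduchowski~\cite{BMR} treated spaces with an unconditional basis of size $\kappa$, given a universal hypergraph on $\kappa$.

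Two problems are left open at the end of \cite[Section~7.1]{Ku}. One is to construct a retractively universal Valdivia compact for weights above $\aleph_1$. The other is whether every retract of a Valdivia compact is Valdivia. The second problem has a linear counterpart, namely whether every complemented subspace of a Plichko space is Plichko; see Banakh \& Kubi\'s~\cite{BK}. The answer is positive for retracts of weight $\aleph_1$ (Kubi\'s \& Michalewski~\cite{KM}) and for $1$-complemented subspaces of $1$-Plichko spaces of density $\aleph_1$ (Kubi\'s~\cite{Ku07}). It is negative if retracts are replaced by open images~\cite{KU}, or complemented subspaces by arbitrary closed subspaces~\cite{Ku07}.

\separator

In this work we solve these problems, with no extra axioms of set theory.

First, for every uncountable $\kappa$ there is a Valdivia compact of weight at most $2^{<\kappa}$ of which every nonempty Valdivia compact of weight $\le\kappa$ is a retract. There is also a $1$-Plichko space of density at most $2^{<\kappa}$ containing a $1$-complemented isometric copy of every $1$-Plichko space of density $\le\kappa$. Both are homogeneous for objects of size $<\cf\kappa$. For regular $\kappa$ the size $2^{<\kappa}$ is the least one compatible with these properties, and if $2^{<\kappa}=\kappa$ the objects are unique. Taking $\kappa=\aleph_1$, we obtain in ZFC spaces of size continuum with the universality and homogeneity found in \cite{Ku} under the Continuum Hypothesis. Under the Generalized Continuum Hypothesis, we get a universal object in every uncountable size.

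Second, there is a zero-dimensional Valdivia compact of weight $\aleph_2$ with a retract which is not Valdivia. There is also a $1$-Plichko space of density $\aleph_2$ with a $1$-complemented subspace which has no projectional skeleton, and so is not Plichko. By the results of \cite{KM,Ku07} quoted above, $\aleph_2$ is the least possible size in both cases.

The universal objects are built by the method of J\'onsson and Morley \& Vaught. What makes it applicable is that we keep the dense $\Sigma$-subset as a part of the structure, as in the preservation theorems of \cite{Ku09}. Every embedding-projection pair can then be turned into an inclusion of coordinates, and no reduction to chains of metrizable spaces is needed. The counterexamples rest on an observation going back to Sierpi\'nski~\cite{Si}: no function on $\omega_1\times\omega_2$ is eventually $0$ on each row and eventually $1$ on each column. The linear example needs in addition a colouring theorem of Shelah~\cite{Sh}. Using strong colourings to make a Banach space rigid is an idea of Shelah \& Stepr\=ans~\cite{SS}.

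Section~\ref{SPre} fixes the notation. Section~\ref{SCat} contains the general construction, carried out for compact spaces and for dual balls at once. Section~\ref{SEx} presents the two counterexamples (Theorems~\ref{TRetract} and~\ref{TCompl}) and does not depend on Section~\ref{SCat}. In Section~\ref{SApp} we derive the theorems on universal spaces (Theorems~\ref{TVal} and~\ref{TPli}).

\section{Preliminaries}\label{SPre}

Compact spaces are Hausdorff and nonempty, and Banach spaces are real. Weights and densities are taken to be infinite cardinals. We write $2^{<\kappa}=\sup_{\mu<\kappa}2^\mu$.

Given $x\in\R^\Gamma$ and $S\subs\Gamma$, let $x|S$ be the vector equal to $x$ on $S$ and to $0$ elsewhere. In this way $\R^S$ is a subspace of $\R^\Gamma$. For $K\subs\R^\Gamma$ we put $K|S=\{x|S\colon x\in K\}$, and we call $S$ \emph{admissible} for $K$ if $K|S\subs K$. The set of countably supported vectors of $\R^\Gamma$ is denoted by $\Sigma(\Gamma)$. It is countably tight, and it contains the closure of each of its countable subsets. Every continuous real function on a compact subset of $\R^\Gamma$ depends on countably many coordinates. For these facts and for the next lemma, see Kalenda's survey~\cite{Ka}.

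\begin{lm}\label{LBasic}
Let $K\subs\R^\Gamma$ be compact, with $D=K\cap\Sigma(\Gamma)$ dense in $K$.
\begin{enumerate}
\item[(a)] The union of a nonempty chain of admissible sets is admissible. Every $S_0\subs\Gamma$ is contained in an admissible set of cardinality $\le|S_0|+\aleph_0$.
\item[(b)] If a continuous $p\colon K\to\R^\Delta$ sends a dense subset of $D$ into $\Sigma(\Delta)$, then $p[D]\subs\Sigma(\Delta)$.
\item[(c)] If $K$ has weight $\mu$, then all but at most $\mu$ coordinates vanish on $K$.
\end{enumerate}
\end{lm}

\begin{proof}
The first part of (a) holds because $K$ is closed. For the second, given $S_n$, choose for each finite $F\subs S_n$ a countable subset of $D$ whose image in $K|F$ is dense. Add all the supports to get $S_{n+1}$, and let $S=\bigcup_nS_n$. Then the closed set $K\cap\R^S$ is dense in $K|S$, so $S$ is admissible. Part (b) follows from countable tightness. For (c), take the supports of a dense subset of $D$ of cardinality $\le\mu$.
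\end{proof}

A \emph{Valdivia pair} $\pair KD$ consists of a compact space $K$ and a dense set $D\subs K$ which is the preimage of $\Sigma(\Gamma)$ under some topological embedding of $K$ into $\R^\Gamma$. In this case $K$ is called \emph{Valdivia compact}. Note that $D$ is countably compact and countably tight.

Let $\{x_\gamma\}_{\gamma\in\Gamma}$ be linearly dense in a Banach space $X$, and let $D$ consist of all $\phi\in X^*$ which are nonzero on only countably many $x_\gamma$. If $D$ is norming, then $X$ is a \emph{Plichko space}. If $D$ is $1$-norming, then $X$ is \emph{$1$-Plichko} and $\pair XD$ is a \emph{$1$-Plichko pair}. Every Plichko space is $1$-Plichko in an equivalent norm.

A \emph{projectional skeleton} in $X$ is a family $\{P_i\}_{i\in I}$ of bounded projections with separable ranges, indexed by a directed poset, such that:
\begin{enumerate}
\item[(S1)] $X=\bigcup_{i\in I}P_iX$;
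\item[(S2)] $P_i=P_iP_j=P_jP_i$ whenever $i\le j$;
\item[(S3)] every sequence $i_0\le i_1\le\dots$ has a supremum $i$, and $\bigcup_kP_{i_k}X$ is dense in $P_iX$.
\end{enumerate}
This notion is due to Kubi\'s~\cite{Ku09}, and we need two facts from that paper. Every Plichko space has a projectional skeleton. A space with a projectional skeleton has one with $\sup_i\norm{P_i}<\infty$.

\section{Embedding-projection pairs with coordinates}\label{SCat}

We treat two settings simultaneously, a \emph{topological} one and a \emph{linear} one.

An \emph{object} is a set $\Gamma_K$ together with a compact $K\subs\R^{\Gamma_K}$ such that $0\in K$ and $D_K=K\cap\Sigma(\Gamma_K)$ is dense in $K$. Its \emph{size} is $|\Gamma_K|+\aleph_0$. A \emph{map} from $K$ to $L$ is a continuous function sending $D_K$ into $D_L$. In the linear setting we require in addition that objects are convex and symmetric, and that maps are affine and send $0$ to $0$.

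As in \cite[Section~6]{Ku}, an \emph{arrow} $f\colon K\to L$ is a pair of maps $e(f)\colon K\to L$ and $r(f)\colon L\to K$ with $r(f)\circ e(f)=\id_K$. Arrows are composed by the rule
$$g\circ f=\pair{e(g)\circ e(f)}{r(f)\circ r(g)}.$$
Thus an isomorphism is a pair of mutually inverse maps.

We write $K\sub L$ if $\Gamma_K\subs\Gamma_L$ and $K=L|\Gamma_K\subs L$. The inclusion of $K$ in $L$ and the map $x\mapsto x|\Gamma_K$ then form an arrow, called the \emph{inclusion arrow}. It is a monomorphism, and we often omit it from formulas. An arrow $f'$ \emph{extends} $f$ if the square formed by $f$, $f'$ and two inclusion arrows commutes. A \emph{coordinate arrow} is a one-to-one renaming of coordinates followed by an inclusion arrow. Note that $L|S\sub L$ whenever $S$ is admissible for $L$.

\subsection{Basic properties}

\begin{lm}\label{LCoord}
For every arrow $f\colon K\to L$ there are an object $L'$ with $K\sub L'$ and an isomorphism $h\colon L\to L'$ such that $h\circ f$ is the inclusion arrow. The size of $L'$ is the maximum of the sizes of $K$ and $L$.
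\end{lm}

\begin{proof}
Write $f=\pair er$ and define
$$p(x)=\bigl(r(x),\;x-e(r(x))\bigr)\in\R^{\Gamma_K}\times\R^{\Gamma_L}.$$
This function is continuous. It is one-to-one, since $p(x)=(y,z)$ implies $x=e(y)+z$. The two formulas show that $p(x)$ has countable support exactly when $x\in D_L$. Finally, $p(e(y))=(y,0)$ for $y\in K$. Put $L'=p[L]$ and $h=\pair p{p^{-1}}$.
\end{proof}

\begin{lm}\label{LSums}
\begin{enumerate}
\item[(a)] Let $\{K_\al\}_{\al<\delta}$ be a nonempty $\sub$-chain with coordinate sets $\Gamma_\al$, and let $\Gamma=\bigcup_\al\Gamma_\al$. Then
$$K=\{x\in\R^\Gamma\colon x|\Gamma_\al\in K_\al\text{ for all }\al\}$$
is an object, $K_\al\sub K$ for all $\al$, and $\bigcup_\al D_{K_\al}$ is dense in $K$. If $K_\al\sub L$ for all $\al$, then $K\sub L$.
\item[(b)] Let $K\sub L_i$ for $i\in I\ne\emptyset$, where the coordinate sets $\Gamma_i$ of the $L_i$ meet pairwise in $\Gamma_K$. Let $\Gamma=\bigcup_i\Gamma_i$. Then
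$$M=\{x\in\R^\Gamma\colon x|\Gamma_i\in L_i\text{ for all }i\}$$
is an object and $L_i\sub M$ for all $i$.
\end{enumerate}
\end{lm}

We call the object $K$ in (a) the \emph{limit} of the chain.

\begin{proof}
Both sets are closed and bounded in each coordinate, hence compact. In the linear setting they are convex and symmetric. In (a) we have $K_\al\subs K$, and every $x\in K$ is the limit of the points $x|\Gamma_\al$. All assertions of (a) follow.

We turn to (b). If $y\in L_i$ and $j\ne i$, then $y|\Gamma_j=y|\Gamma_K\in K\subs L_j$. Hence $L_i=M|\Gamma_i\subs M$. To check density, fix $x\in M$ and a finite $F\subs\Gamma$. Choose a finite nonempty $J\subs I$ with $F\subs\bigcup_{j\in J}\Gamma_j$. Using Lemma~\ref{LBasic}(a) infinitely often for each $j\in J$, find a countable $S$ such that $F\subs S\subs\bigcup_{j\in J}\Gamma_j$ and $S\cap\Gamma_j$ is admissible for $L_j$ whenever $j\in J$. Let $y=x|S$. Then $y|\Gamma_j\in L_j$ for $j\in J$. Consequently $y|\Gamma_i=y|\Gamma_K\in K\subs L_i$ for $i\notin J$. So $y\in M\cap\Sigma(\Gamma)$, and $y$ agrees with $x$ on $F$.
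\end{proof}

\begin{wn}[Amalgamation]\label{CAmal}
Let $f\colon K\to L$ and $g\colon K\to V$ be arrows between objects of size $\le\mu$. Then there are an object $M$ of size $\le\mu$ with $V\sub M$ and an arrow $k\colon L\to M$ with $k\circ f=g$. If $f$ and $g$ are coordinate arrows, then $k$ can be chosen to be one too.
\end{wn}

\begin{proof}
For coordinate arrows this is Lemma~\ref{LSums}(b), up to renaming. In general, use Lemma~\ref{LCoord} to replace $f$ and $g$ by inclusion arrows, and apply Lemma~\ref{LSums}(b). Then apply Lemma~\ref{LCoord} to the resulting arrow with domain $V$.
\end{proof}

\begin{lm}\label{LFactor}
If $K$ has size $\mu$, then every arrow $f\colon K\to V$ factors through $V|S\sub V$ for some admissible set $S$ with $|S|\le\mu$.
\end{lm}

\begin{proof}
The map $r(f)$ depends on at most $\mu$ coordinates. Let $S$ contain these, as well as the supports of the points $e(f)(y)$, where $y$ runs over a dense subset of $D_K$ of cardinality $\le\mu$. Then $e(f)[K]\subs V|S$ and $r(f)(x)=r(f)(x|S)$ for $x\in V$.
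\end{proof}

The next lemma adapts \cite[Lemma~6.4]{Ku}. The additional point is that the sets $D_K$ are preserved.

\begin{lm}\label{LZigzag}
Let $\delta$ be a limit ordinal and let $\{K_\al\}_{\al<\delta}$, $\{L_\al\}_{\al<\delta}$ be chains with limits $K$, $L$. Let $f_\al\colon K_\al\to L_\al$ and $g_\al\colon L_\al\to K_{\al+1}$ be arrows such that $g_\al\circ f_\al$ and $f_{\al+1}\circ g_\al$ are inclusion arrows, and $f_\beta$ extends $f_\al$ for $\al<\beta$. Then some isomorphism $h\colon K\to L$ extends all the $f_\al$.

In particular, automorphisms of the $K_\al$ which extend one another have a common extension to an automorphism of $K$.
\end{lm}

\begin{proof}
For $\al<\beta$ the composition $f_\beta\circ g_\al$ is an inclusion arrow. Composing it with $g_\beta$, we see that $g_\beta$ extends $g_\al$. Hence the formulas
$$p(x)|\Gamma_{L_\al}=r(g_\al)(x|\Gamma_{K_{\al+1}}),\qquad q(y)|\Gamma_{K_\al}=r(f_\al)(y|\Gamma_{L_\al})$$
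define continuous functions $p\colon K\to L$ and $q\colon L\to K$. In the linear setting they are affine and fix $0$. They are mutually inverse, because $g_\al\circ f_\al$ and $f_{\al+1}\circ g_\al$ are inclusion arrows.

Let $x\in K_\al$ and $y=e(f_\al)(x)$. For $\beta\ge\al$ we have $y=e(f_\beta)(x)$, so $q(y)|\Gamma_{K_\beta}=x$. Thus $q(y)=x$, which means that $p$ extends $e(f_\al)$. Similarly, $q$ extends $e(g_\al)$. By Lemmata~\ref{LSums}(a) and~\ref{LBasic}(b), we get $p[D_K]\subs D_L$ and $q[D_L]\subs D_K$. So $h=\pair pq$ is as required.

For the last assertion, take $L_\al=K_\al$ and $g_\al=f_\al^{-1}$.
\end{proof}

\begin{lm}\label{LAuto}
Let $f,g\colon K\to V$ be arrows between objects of size $\le\mu$. Then there are an object $M$ of size $\le\mu$ with $V\sub M$ and an automorphism $h$ of $M$ with $h\circ f=g$.
\end{lm}

\begin{proof}
Corollary~\ref{CAmal} gives, by induction, objects $V=M_0\sub M_1\sub\cdots$ of size $\le\mu$ and arrows $k_n\colon M_n\to M_{n+1}$ such that $k_0\circ f=g$ and each $k_{n+1}\circ k_n$ is the inclusion arrow. Computing $k_{n+2}\circ k_{n+1}\circ k_n$ in two ways, we see that $k_{n+2}$ extends $k_n$. Let $M$ be the limit of the chain, and apply Lemma~\ref{LZigzag} with $f_n=k_{2n}$ and $g_n=k_{2n+1}$.
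\end{proof}

\subsection{Existence and cofinality}

\begin{tw}[Existence]\label{TExist}
Let $\kappa$ be an uncountable cardinal. In each of the two settings there is an object $V$ of size $\le2^{<\kappa}$ with the following properties.
\begin{enumerate}
\item[(U)] Every object of size $\le\kappa$ has an arrow into $V$.
\item[(H)] If $K$ has size $<\cf\kappa$ and $f,g\colon K\to V$ are arrows, then $h\circ f=g$ for some automorphism $h$ of $V$.
\end{enumerate}
\end{tw}

\begin{proof}
Put $\mu_\al=|\al|+\aleph_0$. We construct a chain $\{V_\al\}_{\al<\kappa}$ with $V_\al$ of size $\le2^{\mu_\al}$. We start from the one-point object with no coordinates and take limits at limit ordinals. A \emph{task of stage} $\beta$ is a triple $\tau=(\beta,f,g)$, where $f,g\colon K\to V_\beta$ are arrows and $\Gamma_K\subs\mu_\beta$. We require the following.
\begin{enumerate}
\item[(i)] If $K\sub L$ and $L$ has size $\le\mu_\al$, then every coordinate arrow $K\to V_\al$ extends to a coordinate arrow $L\to V_{\al+1}$, with the same renaming on $\Gamma_K$.
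\item[(ii)] For each task $\tau=(\beta,f,g)$ with $\beta\le\al$ we have an object $M_{\tau,\al}$ with $V_\al\sub M_{\tau,\al}\sub V_{\al+1}$ and an automorphism $h_{\tau,\al}$ of $M_{\tau,\al}$. Moreover, $h_{\tau,\beta}\circ f=g$, and $h_{\tau,\al}$ extends $h_{\tau,\gamma}$ for $\beta\le\gamma<\al$.
\end{enumerate}

Suppose $V_\al$ has been constructed, and write $\mu=\mu_\al$. There are at most $2^\mu$ closed subsets of $\R^\mu$, and at most $2^\mu$ continuous functions between any two of them. There are at most $(2^\mu)^\mu=2^\mu$ subsets of $\Gamma_{V_\al}$ of cardinality $\le\mu$. By Lemma~\ref{LFactor}, conditions (i) and (ii) therefore amount to at most $2^\mu$ requirements, up to renaming coordinates.

Each requirement can be met in an extension of $V_\al$ of size $\le2^\mu$. For (i) use Corollary~\ref{CAmal}, and for a task of stage $\al$ use Lemma~\ref{LAuto}. Let $\tau$ be a task of an earlier stage. The automorphisms $h_{\tau,\gamma}$ with $\gamma<\al$ have a common extension to an automorphism $h'$ of some $M'\sub V_\al$. Indeed, if $\al$ is a successor we take the last of them, and otherwise Lemma~\ref{LZigzag} applies with $M'=V_\al$. Now apply Lemma~\ref{LAuto} to the inclusion arrow $M'\to V_\al$ and its composition with $h'$.

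Rename the new coordinates of these extensions so that they become pairwise disjoint, and let $V_{\al+1}$ be given by Lemma~\ref{LSums}(b). This finishes the construction. The limit $V$ of the chain has size at most $\kappa\cdot2^{<\kappa}=2^{<\kappa}$.

Let $f,g$ be as in (H). By Lemma~\ref{LFactor}, they factor through $V_\beta$ for all large $\beta<\kappa$. After renaming the coordinates of $K$, they form a task $\tau$. By Lemma~\ref{LZigzag}, the automorphisms $h_{\tau,\al}$ extend to an automorphism $h$ of $V$, and $h\circ f=g$.

Finally, let $K$ have size $\le\kappa$. By Lemma~\ref{LBasic}(a), the set $\Gamma_K$ is the union of a continuous chain of admissible sets $S_\al$, $\al<\kappa$, with $S_0=\emptyset$ and $|S_\al|\le\mu_\al$. We define coordinate arrows $K|S_\al\to V_\al$ whose renamings extend one another. At successor steps we use (i), noting that $\mu_{\al+1}=\mu_\al$. At limit steps, including the final step $\kappa$, the union of the renamings gives a coordinate arrow by Lemma~\ref{LSums}(a). This proves (U).
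\end{proof}

\subsection{Minimal size and uniqueness}

\begin{tw}\label{TUniq}
Let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}
\item[(a)] Every object satisfying {\rm(U)} and {\rm(H)} has weight at least $2^{<\kappa}$.
\item[(b)] Any two objects of size $\kappa$ satisfying {\rm(U)} and {\rm(H)} are isomorphic.
\end{enumerate}
\end{tw}

\begin{proof}
Call an object \emph{small} if its size is $<\kappa$. Let $V$ satisfy (U) and (H). Then:
\begin{enumerate}
\item[(E)] Given small $K,L$ and arrows $f\colon K\to L$, $g\colon K\to V$, there is an arrow $k\colon L\to V$ with $k\circ f=g$.
\end{enumerate}
Indeed, take any arrow $j\colon L\to V$ and apply (H) to $j\circ f$ and $g$.

(a) Fix an infinite cardinal $\mu<\kappa$ and an index $*\notin\mu$. Denote the unit vectors by $b_\gamma$. For $X\subs\mu$ put
$$K=\{0\}\cup\{b_\gamma\colon\gamma<\mu\},\qquad L_X=K\cup\{b_*\}\cup\{b_*+b_\gamma\colon\gamma\in X\}.$$
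In the linear setting replace these sets by their closed absolutely convex hulls, which consist of summable vectors. In both settings $K\sub L_X$ are small objects. Fix $g\colon K\to V$ and extend it, by (E), to $k_X\colon L_X\to V$. Define continuous functions on $V$ by
$$w_X(x)=r(k_X)(x)(*),\qquad z_\gamma(x)=r(g)(x)(\gamma)=r(k_X)(x)(\gamma).$$
Since $r(k_X)$ is onto, $\norm{w_X+z_\gamma}_\infty$ equals $2$ if $\gamma\in X$ and $1$ otherwise. The functions $z_\gamma$ do not depend on $X$, so $\norm{w_X-w_{X'}}_\infty\ge1$ for $X\ne X'$. Hence the density of $C(V)$, which is the weight of $V$, is at least $2^\mu$.

(b) Let $V,V'$ be two such objects, with coordinates enumerated in type $\kappa$. We choose small objects $K_\al\sub V$, $L_\al\sub V'$ and arrows $f_\al$, $g_\al$ as in Lemma~\ref{LZigzag}, starting with $K_0=L_0=\{0\}$.

Given $f_\al$, property (E) yields $g_\al\colon L_\al\to V$ such that $g_\al\circ f_\al$ is the inclusion arrow. By Lemma~\ref{LFactor}, it factors through a small $K_{\al+1}\sub V$, which we choose to contain $K_\al$ and to have the $\al$th coordinate of $V$ among its coordinates. In the same way, using $V'$, we obtain $L_{\al+1}$ and $f_{\al+1}$ such that $f_{\al+1}\circ g_\al$ is the inclusion arrow. Then $f_{\al+1}$ extends $f_\al$. At a limit ordinal $\delta<\kappa$ we take the limits of both chains, which are small because $\kappa$ is regular, and we let $f_\delta$ be the isomorphism from Lemma~\ref{LZigzag}. At step $\kappa$ the same lemma gives an isomorphism of $V$ onto $V'$.
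\end{proof}

If $\kappa=2^{<\kappa}$ is regular, property (E) shows that a $\kappa$-chain of small objects with limit $V$ is a \fra\ sequence, in the sense of \cite{Ku}, in the category of small objects.

\section{Two examples}\label{SEx}

\subsection{Rows and columns}

Let $Z=\{0,1\}^{\omega_1\times\omega_2}$. A \emph{ray} is a set of one of the forms
$$\{u\}\times[v,\omega_2)\quad(\text{a ray in row }u),\qquad[u,\omega_1)\times\{v\}\quad(\text{a ray in column }v).$$
Let $A$ be the set of all rays, so $|A|=\aleph_2$. Put $\tilde Z=Z\times\{0,1\}^{\omega_2}$. If $a$ is a ray in a row, define
$$Z_a=\{x\in Z\colon x=0\text{ on }a\},\qquad\tilde Z_a=Z_a\times\{0,1\}^{\omega_2}.$$
If $a$ is a ray in column $v$, define
$$Z_a=\{x\in Z\colon x=1\text{ on }a\},\qquad\tilde Z_a=Z_a\times\{y\colon y(v)=1\}.$$
Let $\pi\colon\tilde Z\to Z$ be the projection and let $\iota(x)=(x,\mathbf 1)$, where $\mathbf 1$ is the constant sequence. Then
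\begin{equation}\label{EqRet}
\pi\circ\iota=\id_Z,\qquad\pi[\tilde Z_a]=Z_a,\qquad\iota[Z_a]\subs\tilde Z_a.
\end{equation}
Denote by $c_{uv}$ the coordinate function $x\mapsto x(u,v)$, on $Z$ or on $\tilde Z$, and let $d_v(x,y)=y(v)$. Consider the following family of functions on $\tilde Z$:
$$\mathcal B=\{1\}\cup\{d_v\colon v<\omega_2\}\cup\{c_{uv}-d_v\colon u<\omega_1,\ v<\omega_2\}.$$
It separates points. We call a point of $\tilde Z$ \emph{finitary} if only finitely many members of $\mathcal B$ are nonzero at it.

\begin{lm}\label{LRays}
\begin{enumerate}
\item[(a)] Fix a row or a column. A nonempty open subset of $Z$ meets $Z_a$ for all rays $a$ in this row or column which start far enough.
\item[(b)] Finitary points are dense in $\tilde Z$ and in each $\tilde Z_a$.
\end{enumerate}
\end{lm}

\begin{proof}
A basic open set meets $Z_a$ whenever $a$ misses the finitely many coordinates defining it. This gives (a).

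For (b), fix $(x,y)\in\tilde Z$ and finite sets $F\subs\omega_1$, $G\subs\omega_2$. Let $y'=y|G$. Let $x'(u,v)=x(u,v)$ on $F\times G$ and $x'(u,v)=y'(v)$ elsewhere. The point $(x',y')$ is finitary, and it tends to $(x,y)$ as $F$ and $G$ grow. Suppose $(x,y)\in\tilde Z_a$. If $a$ lies in row $u\in F$, then $x'=0$ on $a$, because $y'$ vanishes outside $G$. If $a$ lies in column $v\in G$, then $y'(v)=1$, and hence $x'=1$ on $a$. So $(x',y')\in\tilde Z_a$ for all large $F$ and $G$.
\end{proof}

\subsection{A retract which is not Valdivia}

\begin{tw}\label{TRetract}
There is a zero-dimensional Valdivia compact $K$ of weight $\aleph_2$ with a retract $L$ which has no dense, countably compact and countably tight subspace. In particular, $L$ is not Valdivia compact.
\end{tw}

\begin{proof}
Let $A\cup\{\infty\}$ be the one-point compactification of the discrete set $A$. In the products of $\tilde Z$ and of $Z$ with this space, consider the closed sets
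$$K=(\tilde Z\times\{\infty\})\cup\bigcup_{a\in A}\tilde Z_a\times\{a\},\qquad L=(Z\times\{\infty\})\cup\bigcup_{a\in A}Z_a\times\{a\}.$$
Both are zero-dimensional and of weight $\aleph_2$. By (\ref{EqRet}), the maps $\iota\times\id$ and $\pi\times\id$ make $L$ a retract of $K$. The members of $\mathcal B$, together with the characteristic functions of the clopen sets $\tilde Z_a\times\{a\}$, embed $K$ into a power of $\R$. By Lemma~\ref{LRays}(b), finitely supported points are dense in the image. So $K$ is Valdivia compact.

Suppose $E\subs L$ is dense, countably compact and countably tight. Then $E$ meets each of the open sets $Z_a\times\{a\}$. A cluster point in $E$ of a sequence chosen from distinct such sets has the form $p=(x,\infty)$.

Fix $u<\omega_1$, and let $O$ be the union of the sets $Z_a\times\{a\}$ over all rays $a$ in row $u$. By Lemma~\ref{LRays}(a), $p$ is in the closure of $O$. As $O$ is open, $p$ is in the closure of $O\cap E$, and hence in the closure of a countable subset of $O$. Countably many rays in row $u$ contain a common ray, so $x$ vanishes on a ray in row $u$. The same argument shows that $x$ equals $1$ on a ray in each column. But there are only $\aleph_1$ rows, so $x$ vanishes on the whole of column $v$ for all large $v<\omega_2$. This is a contradiction.
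\end{proof}

The set induced by a retractional skeleton is dense, countably compact and countably tight~\cite{Ku09}. Thus $L$ does not even have a retractional skeleton.

\subsection{A complemented subspace without a skeleton}

\begin{tw}\label{TCompl}
There is a $1$-Plichko space $\tilde Y$ of density $\aleph_2$ with a $1$-complemented subspace $Y$ which has no projectional skeleton. In particular, $Y$ is not a Plichko space.
\end{tw}

The rest of this section is devoted to the proof. We have to exclude skeletons with arbitrarily large norms, so we place copies of the configuration above at the nodes of trees of increasing height.

For $n\ge1$, let $T_n$ be the set of sequences of length $1,\dots,n$ with entries in $A\times\omega_2$, ordered by extension. Let $T$ be the disjoint union of the $T_n$, where nodes from different $T_n$ are incomparable. Then $|T|=\aleph_2$. For $s<t$, let $a(s,t)\in A$ be the first component of the entry of $t$ which immediately follows $s$.

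We use the following consequence of the principle $\mathrm{Pr}_1(\aleph_2,\aleph_2,\aleph_2,\aleph_0)$, which holds in ZFC.

\begin{tw}[Shelah {\cite[Theorem~1.1]{Sh}}]\label{TShelah}
There is a function $\chi\colon[\omega_2]^2\to\omega_1$ such that for every family of $\aleph_2$ pairwise disjoint nonempty finite subsets of $\omega_2$ and every $\gamma<\omega_1$, there are distinct members $F,F'$ of the family with $\chi\{s,t\}=\gamma$ for all $s\in F$, $t\in F'$.
\end{tw}

The next lemma is an instance of Shelah's usual passage from constant colours to prescribed patterns.

\begin{lm}\label{LGraph}
There is a graph on $T$ with the following property. Let $F_\xi$, $\xi<\omega_2$, be pairwise disjoint nonempty finite subsets of $T$, let $M_\xi\subs F_\xi$ and let $m<\omega$. Then there are $m$ indices such that, for any distinct $\xi,\eta$ among them, nodes $s\in F_\xi$ and $t\in F_\eta$ are adjacent if and only if $s\in M_\xi$ and $t\in M_\eta$.
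\end{lm}

\begin{proof}
Identify $T$ with a subset of the cube $\{0,1\}^{\omega_1}$, which has $\aleph_1$ clopen sets. Regard $\chi$ as a colouring of $[T]^2$ by these clopen sets. Declare $s$ and $t$ adjacent if both belong to $\chi\{s,t\}$.

Choose clopen sets $O_\xi$ with $O_\xi\cap F_\xi=M_\xi$. Some $O$ equals $O_\xi$ for $\aleph_2$ indices $\xi$. Theorem~\ref{TShelah}, applied to these $F_\xi$ and the colour $O$, gives the case $m=2$. Using this case repeatedly, we find $\aleph_2$ disjoint pairs $\{\xi,\eta\}$ with the required property. The statement for $m$, applied to the sets $F_\xi\cup F_\eta$ and $M_\xi\cup M_\eta$, now gives the statement for $2m$.
\end{proof}

Fix such a graph. By a \emph{clique} we mean a subset of some $T_n$ with at most $n$ elements, which are pairwise adjacent and pairwise incomparable.

Let $W$ be the closed linear span of $1$ and the functions $c_{uv}$ in $C(Z)$. The functions $1$ and $2c_{uv}-1$ show that $W$ is isometric to $\ell_1(\omega_2)$. For $a\in A$ put $\norm w_a=\sup_{Z_a}|w|$. We define $Y$ to be the completion of the space of finitely supported families $y=(y_t)_{t\in T}$ in $W$ under the norm
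\begin{equation}\label{EqNorm}
\norm y=\max\Bigl\{\ \sup_{t\in T}\Bigl(\norm{y_t}+\sum_{s<t}\norm{y_s}_{a(s,t)}\Bigr),\quad\sup_{S\text{ a clique}}\ \sum_{s\in S}\norm{y_s}\ \Bigr\}.
\end{equation}
Let $\tilde W$ be the closed linear span of $\mathcal B$ in $C(\tilde Z)$, with the seminorms $\norm w_a=\sup_{\tilde Z_a}|w|$. Define $\tilde Y$ from $\tilde W$ by the same formula. In both spaces, $w^{(t)}$ denotes the family equal to $w$ at $t$ and to $0$ elsewhere. Its norm is $\norm w$.

\begin{lm}
The space $\tilde Y$ is $1$-Plichko of density $\aleph_2$, and $Y$ is isometric to a $1$-complemented subspace of $\tilde Y$.
\end{lm}

\begin{proof}
The set $\{b^{(t)}\colon b\in\mathcal B,\ t\in T\}$ has cardinality $\aleph_2$ and is linearly dense in $\tilde Y$. By (\ref{EqNorm}) and Lemma~\ref{LRays}(b), the norm of $\tilde Y$ is the supremum of a family of functionals $y\mapsto\sum_s\pm y_s(z_s)$, where the sum is finite and the points $z_s$ are finitary. Each of these is nonzero on only finitely many $b^{(t)}$. Hence $\tilde Y$ is $1$-Plichko.

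By (\ref{EqRet}), the operators $w\mapsto w\circ\pi$ from $W$ to $\tilde W$ and $w\mapsto w\circ\iota$ from $\tilde W$ to $W$ increase neither the norm nor any of the seminorms $\norm\cdot_a$. Applying them at each node, we get operators $J\colon Y\to\tilde Y$ and $Q\colon\tilde Y\to Y$ of norm $\le1$ with $QJ=\id_Y$. In particular $\tilde Y$ contains $\ell_1(\omega_2)$, so its density is $\aleph_2$.
\end{proof}

We record three consequences of (\ref{EqNorm}).
\begin{enumerate}
\item[(N1)] For $G\subs T$, the restriction $y\mapsto y|G$ has norm $\le1$. Every $y\in Y$ is the limit of its restrictions to finite sets.
\item[(N2)] If $y$ is supported in $T_n$, then $\sup_t\norm{y_t}\le\norm y\le n\sup_t\norm{y_t}$. The space $Y$ is the $c_0$-sum of its parts over the $T_n$. Hence every $\phi\in Y^*$ has a countable \emph{support}, by which we mean the set of $t\in T$ such that $\phi(w^{(t)})\ne0$ for some $w\in W$.
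\item[(N3)] Suppose $y^1,\dots,y^m$ have disjoint supports, and nodes from different supports are neither comparable nor adjacent. Then $\norm{\sum_ky^k}=\max_k\norm{y^k}$.
\end{enumerate}

\separator

Suppose, towards a contradiction, that $\{P_i\}_{i\in I}$ is a projectional skeleton in $Y$ with $\norm{P_i}\le\lam$ for all $i$. Let $D=\bigcup_iP_i^*Y^*$. This is a linear subspace of $Y^*$, and each of its countable subsets lies in a single $P_i^*Y^*$. From now on, $\cl$ denotes the closure in the topology $\sigma(Y,D)$. By (S1), for every $y\in Y$ there is $\phi\in D$ with $\norm\phi\le1$ and $\phi(y)\ge\norm y/\lam$. Consequently,
\begin{equation}\label{EqCl}
\cl(B_Y)\subs\lam B_Y.
\end{equation}

\begin{lm}\label{LTails}
Let $\theta\in\{\omega_1,\omega_2\}$, let $\{y^\xi\}_{\xi<\theta}\subs Y$, and let $C\subs D$ be countable. Then for all sufficiently large $\xi<\theta$ there is
$$h\in\bigcap_{\beta<\theta}\cl\{y^\eta\colon\eta\ge\beta\}$$
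such that $\phi(h)=\phi(y^\xi)$ for every $\phi\in C$.
\end{lm}

\begin{proof}
Let $F$ be a finite subset of the unit ball of $D$, let $\beta<\theta$ and let $q>0$. Say that $\pair F\beta$ \emph{$q$-separates} $z\in Y$ if for every $\eta\ge\beta$ there is $\phi\in F$ with $|\phi(z-y^\eta)|\ge q$.

Choose $i_0\le i_1\le\cdots$ and countable norm dense sets $N_k\subs P_{i_k}Y$ as follows. Start with $C\subs P_{i_0}^*Y^*$. For each $z\in N_k$ and rational $q>0$, select a pair which $q$-separates $z$, if there is one. Let $P_{i_{k+1}}^*Y^*$ contain all functionals from the selected pairs. Put $i=\sup_ki_k$, and let $\beta_0<\theta$ bound the ordinals from all selected pairs. By (S3), $N=\bigcup_kN_k$ is norm dense in $P_iY$.

Fix $\xi\ge\beta_0$ and put $h=P_iy^\xi$. Then $\phi(h)=\phi(y^\xi)$ for all $\phi\in P_i^*Y^*$, in particular for $\phi\in C$. Suppose $h\notin\cl\{y^\eta\colon\eta\ge\beta\}$ for some $\beta$. Then some pair $2q$-separates $h$, for a rational $q>0$. Take $z\in N$ with $\norm{z-h}<q$. The same pair $q$-separates $z$, so a selected pair does too. Hence there is $\phi\in P_i^*Y^*$ of norm $\le1$ with
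$$q\le|\phi(z-y^\xi)|=|\phi(z-h)|<q,$$
which is absurd.
\end{proof}

Fix $\delta=1/(8\lam)$ and an integer $n>8\lam^2$. For $t\in T_n$ and $a\in A$ define
$$H_t=\cl\{w^{(t)}\colon\norm w\le2\},\qquad N_{t,a}=\cl\{w^{(t)}\colon\norm w\le1,\ \norm w_a=0\}.$$
Elements of these sets need not be supported at $t$. We call $t\in T_n$ \emph{stable} if $\norm{g_t}_a\le\delta$ for all $a\in A$ and all $g\in N_{t,a}$. The first supremum in (\ref{EqNorm}) will show that there are many stable nodes, and the second will show that this is impossible.

\begin{claim}\label{C1}
There are $\aleph_2$ stable nodes in $T_n$.
\end{claim}

\begin{proof}
Suppose not. There are $\aleph_2$ nodes of length $1$. Every node $s$ of length $<n$ has, for each $a\in A$, exactly $\aleph_2$ immediate successors $t$ with $a(s,t)=a$. So we can choose in turn unstable nodes $t_1<\dots<t_n$, rays $a_k$ and vectors $g^k\in N_{t_k,a_k}$ such that
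$$\norm{g^k_{t_k}}_{a_k}>\delta\quad(k\le n),\qquad a(t_k,t_{k+1})=a_k\quad(k<n).$$
Let $y=\sum_kw_k^{(t_k)}$, where $\norm{w_k}\le1$ and $\norm{w_k}_{a_k}=0$. Each sum in (\ref{EqNorm}) has at most one nonzero term for this $y$. Indeed, a clique contains at most one $t_k$. Also, if $m$ is the largest index with $t_m\le t$, then $a(t_k,t)=a_k$ for all $k<m$. Thus $\norm y\le1$.

By (\ref{EqCl}) we get $\norm{\sum_k\eps_kg^k}\le\lam$ for all signs $\eps_k=\pm1$. Use the first sum in (\ref{EqNorm}) with $t=t_n$, and average over the signs. Since $g^m_{t_m}$ is the average of $\eps_m\sum_k\eps_kg^k_{t_m}$, we obtain
$$\lam\ge\sum_{m\le n}\operatorname{Ave}_\eps\Bigl\|\sum_k\eps_kg^k_{t_m}\Bigr\|_{a_m}\ge\sum_{m\le n}\norm{g^m_{t_m}}_{a_m}>n\delta.$$
This contradicts $n>8\lam^2$.
\end{proof}

\begin{claim}\label{C2}
For every stable $t$ there is a finite set $G_t\subs T$ with the following property. For each $\phi\in D$ of norm $\le1$ there is $h\in H_t$ such that
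$$\norm{h_t}\le2\delta\qquad\text{and}\qquad|\phi(h|G_t)-\phi(1^{(t)})|\le\delta.$$
\end{claim}

\begin{proof}
We first show that for every countable $C\subs D$ there is $h\in H_t$ with
\begin{equation}\label{EqExact}
\norm{h_t}\le2\delta\qquad\text{and}\qquad\phi(h)=\phi(1^{(t)})\ \text{ for all }\phi\in C.
\end{equation}
Apply Lemma~\ref{LTails} to each of the $\aleph_1$ families $\{c_{uv}^{(t)}\}_{v<\omega_2}$, and fix $v<\omega_2$ large enough for all of them. Then apply it to the family $\{(c_{uv}-1)^{(t)}\}_{u<\omega_1}$, and fix $u$ large enough. We obtain vectors $h'$ and $h''$ such that
$$\phi(h')=\phi(c_{uv}^{(t)}),\qquad\phi(h'')=\phi((c_{uv}-1)^{(t)})\qquad(\phi\in C).$$
Moreover, $h'\in N_{t,a}$ for all rays $a$ in row $u$, and $h''\in N_{t,a}$ for all rays $a$ in column $v$. By stability and Lemma~\ref{LRays}(a), both $|h'_t|$ and $|h''_t|$ are bounded by $\delta$ on dense subsets of $Z$. So $h=h'-h''$ belongs to $H_t$ and satisfies (\ref{EqExact}).

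Now suppose that each finite $G\subs T$ fails to have the required property, as witnessed by some $\phi_G\in D$ of norm $\le1$. By (N2) and a closing-off argument, there is a countable $S\subs T$ containing the support of $\phi_G$ for every finite $G\subs S$. Take $h$ as in (\ref{EqExact}) for these countably many functionals. Choose a finite $F\subs T$ with $\norm{h-h|F}\le\delta$, and put $G=F\cap S$. Then $\phi_G(h|G)=\phi_G(h|F)$, and this number is within $\delta$ of $\phi_G(h)=\phi_G(1^{(t)})$. This contradicts the choice of $\phi_G$.
\end{proof}

\begin{claim}\label{C3}
Let $R\subs T$ be finite. For all but finitely many $t\in T_n$, every $h\in H_t$ satisfies $\norm{h|R}\le\delta$.
\end{claim}

\begin{proof}
Let $h^k\in H_{t_k}$, where $t_0,t_1,\ldots\in T_n$ are distinct. By (N2) and (\ref{EqCl}), all finite sums $\sum_k\pm h^k$ have norm $\le2n\lam$. Hence $h^k\to0$ weakly. The vectors $h^k|R$ lie in a finite sum of copies of $W\cong\ell_1(\omega_2)$, which has the Schur property. So $\norm{h^k|R}\to0$.
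\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{TCompl}]
For a stable node $t$, let $F_t$ be the downward closure of $G_t\cup\{t\}$ in $T$. This set is finite. By Claim~\ref{C1} and the $\Delta$-system lemma, there are $\aleph_2$ stable nodes whose sets $F_t$ form a $\Delta$-system with root $R$. Discarding finitely many of them, we may assume that each remaining $t$ lies outside $R$ and satisfies the conclusion of Claim~\ref{C3}.

The sets $F_t\setminus R$ are pairwise disjoint. Nodes from two different such sets are incomparable, since the smaller of two comparable nodes would belong to $R$. Apply Lemma~\ref{LGraph} to the sets $F_t\setminus R$ and their subsets $\{t\}$. We obtain a clique $\{t_1,\dots,t_n\}$ such that nodes from different sets
$$E_k=G_{t_k}\setminus(R\cup\{t_k\})$$
are neither comparable nor adjacent.

The vector $\sum_k1^{(t_k)}$ has norm at least $n$. Choose $\phi\in D$ of norm $\le1$ with $\sum_k\phi(1^{(t_k)})\ge n/\lam$, and let $h^k\in H_{t_k}$ be given by Claim~\ref{C2} for this $\phi$. Then
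$$\norm{h^k|G_{t_k}-h^k|E_k}\le\norm{h^k|R}+\norm{h^k_{t_k}}\le3\delta,$$
and therefore $\phi(h^k|E_k)\ge\phi(1^{(t_k)})-4\delta$. Using (N3), (N1) and (\ref{EqCl}), we get
$$\frac n{2\lam}=\frac n\lam-4n\delta\le\Bigl\|\sum_kh^k|E_k\Bigr\|\le\max_k\norm{h^k}\le2\lam.$$
Thus $n\le4\lam^2$, contrary to the choice of $n$. Hence $Y$ has no projectional skeleton.
\end{proof}

\section{Applications}\label{SApp}

\subsection{Compact spaces}

Let $\pair KE$ and $\pair VD$ be Valdivia pairs. A \emph{retractive embedding} of the first into the second is a pair of continuous functions $e\colon K\to V$, $r\colon V\to K$ with $r\circ e=\id_K$, $e[E]\subs D$ and $r[D]\subs E$.

\begin{tw}\label{TVal}
For every uncountable cardinal $\kappa$ there is a Valdivia pair $\pair{V_\kappa}D$ of weight $\le2^{<\kappa}$ with the following properties.
\begin{enumerate}
\item[(1)] Every Valdivia pair of weight $\le\kappa$ has a retractive embedding into $\pair{V_\kappa}D$. In particular, every Valdivia compact of weight $\le\kappa$ is homeomorphic to a retract of $V_\kappa$.
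\item[(2)] Given two retractive embeddings $\pair{e_0}{r_0}$, $\pair{e_1}{r_1}$ of a pair of weight $<\cf\kappa$ into $\pair{V_\kappa}D$, there is a homeomorphism $h$ of $V_\kappa$ with $h[D]=D$, $h\circ e_0=e_1$ and $r_1\circ h=r_0$.
\item[(3)] If $\cf\kappa>\aleph_0$ and $r_0,r_1$ are continuous functions from $V_\kappa$ onto a metrizable compact $K$, both having continuous right inverses, then $r_1\circ h=r_0$ for some homeomorphism $h$ of $V_\kappa$.
\end{enumerate}
If $\kappa$ is regular, then every Valdivia pair satisfying {\rm(1)} and {\rm(2)} has weight at least $2^{<\kappa}$. So, for regular $\kappa$, such a pair of weight $\kappa$ exists if and only if $2^{<\kappa}=\kappa$. It is then unique up to a homeomorphism of pairs.
\end{tw}

\begin{proof}
Embed a Valdivia pair $\pair KE$ in $\R^\Gamma$ as in the definition, translate it by a point of $E$, and remove the coordinates which vanish on it. By Lemma~\ref{LBasic}(c), the result is an object of the topological setting whose size equals its weight. Retractive embeddings are exactly the arrows. Everything except (3) is now contained in Theorems~\ref{TExist} and~\ref{TUniq}.

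For (3), regard $K$ as an object of countable size, so that $D_K=K$. Let $s_j$ be a continuous right inverse of $r_j$. Choose a countable admissible set $S$ such that $r_j(x)=r_j(x|S)$ for $x\in V_\kappa$ and $j=0,1$. Then $e_j(y)=s_j(y)|S$ is a right inverse of $r_j$ with values in $D$, and (2) applies.
\end{proof}

For $\kappa=\aleph_1$ we get, in ZFC, a Valdivia compact of weight $2^{\aleph_0}$ with properties (2) and (3) of \cite[Theorem~7.1]{Ku}. So the lower bound for the weight proved there is always attained.

\subsection{Banach spaces}

Let $\pair XE$ and $\pair UD$ be $1$-Plichko pairs. A \emph{complemented embedding} of the first into the second is a pair of operators $J\colon X\to U$, $P\colon U\to X$ of norm $\le1$ with $PJ=\id_X$, $J^*[D]\subs E$ and $P^*[E]\subs D$. Then $J$ is an isometry onto a $1$-complemented subspace of $U$.

\begin{tw}\label{TPli}
For every uncountable cardinal $\kappa$ there is a $1$-Plichko pair $\pair{U_\kappa}D$ of density $\le2^{<\kappa}$ with the following properties.
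\begin{enumerate}
\item[(1)] Every $1$-Plichko pair of density $\le\kappa$ has a complemented embedding into $\pair{U_\kappa}D$. In particular, every Plichko space of density $\le\kappa$ is isomorphic to a complemented subspace of $U_\kappa$.
\item[(2)] Given two complemented embeddings $\pair{J_0}{P_0}$, $\pair{J_1}{P_1}$ of a pair of density $<\cf\kappa$ into $\pair{U_\kappa}D$, there is a bijective linear isometry $H$ of $U_\kappa$ with $H^*[D]=D$, $HJ_0=J_1$ and $P_1H=P_0$.
\item[(3)] If $\cf\kappa>\aleph_0$, then every bijective linear isometry between separable $1$-complemented subspaces of $U_\kappa$ extends to a bijective linear isometry of $U_\kappa$.
\end{enumerate}
If $\kappa$ is regular, then every $1$-Plichko pair satisfying {\rm(1)} and {\rm(2)} has density at least $2^{<\kappa}$. So, for regular $\kappa$, such a pair of density $\kappa$ exists if and only if $2^{<\kappa}=\kappa$. It is then unique up to a linear isometry of pairs.
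\end{tw}

\begin{proof}
Let $\pair XE$ be a $1$-Plichko pair given by $\{x_\gamma\}_{\gamma\in\Gamma}$. Since $E$ is $1$-norming, $E\cap B_{X^*}$ is weak$^*$ dense in $B_{X^*}$. So $\phi\mapsto(\phi(x_\gamma))_{\gamma\in\Gamma}$ identifies $B_{X^*}$ with an object of the linear setting. After removing the vanishing coordinates, its size is the weight of $B_{X^*}$, which is the density of $X$. Conversely, by the Hahn--Banach theorem, every object $K$ of the linear setting is the dual ball of the closed linear span of the coordinate functions in $C(K)$.

Weak$^*$ continuous affine functions between dual balls which fix $0$ are precisely the restrictions of adjoints of operators of norm $\le1$. Hence complemented embeddings $\pair JP$ correspond to arrows $\pair{P^*}{J^*}$, and Theorems~\ref{TExist} and~\ref{TUniq} give everything except (3).

For (3), let $J_0$ be the inclusion of the first subspace $X$ into $U_\kappa$, and let $J_1$ be the given isometry. The maps $J_0^*,J_1^*$ send the dual ball of $U_\kappa$ onto the metrizable ball $B_{X^*}$, and they have continuous affine right inverses fixing $0$. As in the proof of Theorem~\ref{TVal}, restricting to a countable admissible set makes these inverses take values in $D$. Now apply (2).
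\end{proof}

By \cite[Theorem~7.8]{Ku}, under the Continuum Hypothesis the $1$-complemented subspaces of the universal space of density $\aleph_1$ are exactly the $1$-Plichko spaces of density $\le\aleph_1$. This part of that theorem cannot be extended to larger cardinals.

\begin{wn}
Let $\kappa\ge\aleph_2$. Every compact space having all Valdivia compacta of weight $\le\kappa$ as retracts has a retract which is not Valdivia. Every Banach space containing complemented isomorphic copies of all Plichko spaces of density $\le\kappa$ has a complemented subspace without a projectional skeleton. In particular, this applies to $V_\kappa$ and $U_\kappa$.
\end{wn}

\begin{proof}
Apply the assumptions to the spaces $K$ and $\tilde Y$ of Theorems~\ref{TRetract} and~\ref{TCompl}.
\end{proof}

Our lower bound $2^{<\kappa}$ uses homogeneity, and we have not determined the least size of a space which is only required to be universal. The bound in Theorem~\ref{TPli}(1) cannot be lowered to $\kappa^{\aleph_0}$ in ZFC. Indeed, Brech \& Koszmider~\cite{BrK} proved that, consistently, no Banach space of density $2^{\aleph_0}$ contains isomorphic copies of all spaces of that density whose dual balls are uniform Eberlein compacta, and all these spaces are $1$-Plichko.

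\end{document}
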